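\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The vanishing capillarity limit]{The vanishing capillarity limit for Buckley--Leverett fronts and the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two immiscible incompressible fluids in a porous medium of dimension $d\geq2$ as the capillary pressure tends to zero. For linear relative permeabilities we prove that every smooth Buckley--Leverett shock front which satisfies the Rayleigh--Taylor condition is a limit of capillary flows, with the optimal rate and for as long as it stays smooth and stable. No smallness is required of the front or of the viscosity contrast, and the stable Muskat problem is included. For general relative permeabilities the same holds under a spectral condition on the planar profiles, for which we give an explicit sufficient criterion.
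\end{abstract}

\maketitle

\section{Introduction}

The two-phase Darcy system is the standard description of the displacement of oil by water in a porous rock. On the scale of a reservoir the capillary pressure carries a small factor $\e$, and since the work of Buckley and Leverett \cite{BL} it is customary to put $\e=0$. What remains is a conservation law for the saturation, coupled to an elliptic equation for the pressure. Its solutions have shocks, and a shock which separates two pure phases moves according to the Muskat problem.

For $\e>0$ there is a well-developed existence theory \cite{AD,CJ,Ch}. In one dimension, or when the total velocity does not depend on the saturation, the limit $\e\to0$ is covered by Kruzhkov's theory \cite{Kr}. Its justification for the coupled system is a long-standing problem, cf. \cite{CKMR}. Sufficient conditions for strong convergence to an entropy solution were found in \cite{LP}, without gravity and for a strictly convex or concave fractional flow. Entropy solutions have also been constructed after regularising Darcy's law \cite{CN,CKMR}. The linear stability of planar fronts was investigated by asymptotic and numerical methods in \cite{Ha,RT,YH}. We know of no result which shows that a curved front of the coupled system is a limit of capillary flows.

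For hyperbolic systems of conservation laws the corresponding question was answered in \cite{GX} in one dimension and in \cite{GMWZ} in several dimensions, there under an Evans function hypothesis. These results do not apply to Darcy flow. The velocity is a nonlocal function of the saturation, its tangential part jumps across the front, and the front is governed by a parabolic equation.

In the present paper we justify the limit for shock fronts which satisfy the Rayleigh--Taylor condition
\begin{equation}\label{RT}
\sigma:=\p_np^+-\p_np^->0,
\end{equation}
where the normal $n$ points to the side $+$. In general we need in addition that the planar capillary profiles have no unstable eigenvalues. For linear relative permeabilities, which is the setting of \cite{CGM,Ot}, we show that \eqref{RT} alone suffices, and that $\sigma\geq0$ is necessary. As in \cite{GMWZ,GX}, the initial data contain the capillary layer and the shock is not sonic.

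We follow the scheme of \cite{GMWZ,GW,GX}: an approximate solution of high order is corrected by means of a linear estimate which loses only a power of $\e$. The main work lies in this estimate. We use a weighted energy of the type considered in \cite{MMP} and show that the nonlocal coupling dissipates it at tangential wavelengths larger than $\e$. This is a version for diffuse fronts of the fact that the Rayleigh--Taylor condition makes the Muskat problem parabolic, cf. \cite{EMM}. The remaining wavelengths are treated by freezing the coefficients. The spectral stability for linear relative permeabilities rests on the gradient flow structure of \cite{CGM,Ot}, on a computation in the spirit of \cite{OW}, and on the observation that \eqref{RT} makes both phase pressures convex across the layer.

The paper is organised as follows. Section 2 contains the model and the main results. In Section 3 we study the linearised problem and prove the convergence result, Theorem \ref{T1}. Sections 4 and 5 are devoted to Theorems \ref{T2} and \ref{T3}, which verify its spectral hypothesis. The approximate solutions are constructed in the Appendix.

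\section{The two-phase model and the main results}

Let $d\geq2$ and $\Omega:=\mathbb{T}^{d-1}\times\R$. The phases $i=1,2$ have saturations $s_1=s$ and $s_2=1-s$, mobilities $\lambda_i(s)$, and constant densities $\varrho_i$. They obey
\begin{equation}\label{phases}
\p_ts_i+\dv u_i=0,\qquad u_i=-\lambda_i(s)(\nabla p_i+\varrho_ie),\qquad p_1-p_2=\e p_c(s),
\end{equation}
where $-e\in\R^d$ is the gravity vector and $p_c'>0$. We set
\begin{gather*}
\mu:=\frac1{\lambda_1+\lambda_2},\qquad f:=\mu\lambda_1,\qquad \varrho:=f\varrho_1+(1-f)\varrho_2,\\
g:=-\mu\lambda_1\lambda_2(\varrho_1-\varrho_2)e,\qquad D:=\beta':=\mu\lambda_1\lambda_2p_c'.
\end{gather*}
In terms of $u:=u_1+u_2$ and of the global pressure $p$, defined by $\nabla p=f\nabla p_1+(1-f)\nabla p_2$, system \eqref{phases} reads (see \cite{CJ})
\begin{equation}\label{sys}
\left\{\begin{array}{rcl}
\p_ts+\dv(f(s)u+g(s))&=&\e\Delta\beta(s),\\[1ex]
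\mu(s)u+\nabla p+\varrho(s)e&=&0,\\[1ex]
\dv u&=&0.
\end{array}\right.
\end{equation}
We assume throughout that, on a compact interval $I\subset[0,1]$, the functions $f,g,\beta,\mu,\varrho$ are smooth, $\mu$ and $D$ are positive, and $f$ is strictly increasing. We extend them smoothly to $\R$, keeping $\mu$ and $D$ between positive constants, and put
\[
\ba(s,u):=f'(s)u+g'(s),\qquad \bb(s,u):=\mu'(s)u+\varrho'(s)e.
\]

Let $\Gamma(t)\subset\Omega$, $t\in[0,T]$, be a smooth family of closed hypersurfaces with unit normal $n$ and normal velocity $V$. We write $[F]:=F^+-F^-$ for jumps across $\Gamma$, and the subscript $\tau$ denotes tangential parts. A \emph{shock front} is a solution $(s^0,u^0,p^0)$ of \eqref{sys} with $\e=0$ in $\Omega\setminus\Gamma(t)$, smooth up to $\Gamma$ from both sides, whose traces satisfy $s^+>s^-$ and
\[
[p^0]=0,\qquad[u^0\cdot n]=0,\qquad[f(s^0)u^0\cdot n+g(s^0)\cdot n-Vs^0]=0.
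\]
We require that $s^0$ takes values in $I$ and is locally constant outside a compact set, and that $u^0$ and its derivatives are bounded. The pressure $p^0$ may contain a linear, non-periodic part. All other pressures differ from $p^0$ by periodic functions, and all other velocities differ from $u^0$ by elements of $L^2(\Omega)$.

At a point of $\Gamma(t)$ let $u_n:=u^0\cdot n$, and define for $\theta\in[s^-,s^+]$
\begin{gather*}
\Phi(\theta):=f(\theta)u_n+g(\theta)\cdot n-V\theta-J,\qquad \Pi(\theta):=-\mu(\theta)u_n-\varrho(\theta)e\cdot n,\\
U(\theta):=-\mu(\theta)^{-1}(\nabla_\Gamma p^0+\varrho(\theta)e_\tau),
\end{gather*}
where $J$ is chosen so that $\Phi(s^\pm)=0$. Note that $\sigma=\Pi(s^+)-\Pi(s^-)$. The strict entropy condition is
\begin{equation}\label{E}
\Phi>0\ \text{ in }(s^-,s^+),\qquad\Phi'(s^-)>0>\Phi'(s^+).
\end{equation}
Under \eqref{E} the problem
\[
D(S)S_z=\Phi(S),\qquad S(\pm\infty)=s^\pm,
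\]
has a solution, unique up to translation. Its derivative $m:=S_z$ is positive, decays exponentially, and is comparable to $|S-s^\pm|$ for $\pm z\geq0$. The saturation $S$, the velocity $u_nn+U(S)$, and the pressure gradient $\nabla_\Gamma p^0+\Pi(S)n$ form a planar travelling wave of \eqref{sys} with $\e=1$.

Given $k\in n^\perp$, let $\nabla_k:=\ii k+n\p_z$. Linearising at the wave leads to the eigenvalue problem
\begin{equation}\label{eig}
\left\{\begin{array}{l}
\Lambda r+Lr+(D|k|^2+\ii k\cdot\ba)r+f(S)_z\,v\cdot n=0,\\[1ex]
\mu v+\nabla_kq+\bb r=0,\qquad\nabla_k\cdot v=0,
\end{array}\right.
\end{equation}
where $Lr:=(\Phi'(S)r)_z-(Dr)_{zz}$ and $D,\mu,\ba,\bb$ are evaluated at the wave. Differentiating the equations of the wave gives
\begin{equation}\label{trans}
Lm=0,\qquad m\bb=-\mu U(S)_z-\Pi(S)_zn.
\end{equation}
The profile is called \emph{spectrally stable} if \eqref{eig} has no nontrivial solution $(r,v,q)\in H^2(\R)\times L^2(\R)\times H^1(\R)$ with $k\neq0$ and $\re\Lambda\geq0$.

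Our first main result is the following.

\begin{thm}\label{T1}
Let $(s^0,u^0,p^0)$ be a shock front on $[0,T]$. Assume that, at every point of the front, \eqref{RT} and \eqref{E} hold and the profile is spectrally stable. Then, for all small $\e>0$, system \eqref{sys} has a smooth solution $(s^\e,u^\e,p^\e)$ on $[0,T]$ with
\begin{equation}\label{conv}
|s^\e-s^0|+|u^\e-u^0|\leq C\Big(\e+\exp\Big(-\frac{\operatorname{dist}(x,\Gamma(t))}{C\e}\Big)\Big).
\end{equation}
More precisely, for each integer $\ell>d/2+3$ there is $K>0$ with the following property. Let $N>2K$, let $(s^a,u^a,p^a)$ be the layer expansion from Proposition \ref{P:app}, and let $\e$ be small. Then every initial value with $\|s^\e(0)-s^a(0)\|_{H^\ell}\leq\e^N$ launches a classical solution on $[0,T]$, and
\[
\sup_{[0,T]}\|(s^\e-s^a,u^\e-u^a)\|_{H^\ell(\Omega)}\leq C\e^{N-K}.
\]
\end{thm}

By \eqref{conv}, the error in $L^q$, $1\leq q<\infty$, on a bounded neighbourhood of the front is $O(\e^{1/q})$. This rate is optimal, because near the front $s^\e$ follows the profile $S$ on the scale $\e$.

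For linear relative permeabilities the three hypotheses reduce to one.

\begin{thm}\label{T2}
Let $\lambda_1=s/\mu_1$ and $\lambda_2=(1-s)/\mu_2$ with arbitrary viscosities $\mu_1,\mu_2>0$. Then \eqref{RT} is equivalent to \eqref{E} and implies spectral stability. Hence the conclusion of Theorem \ref{T1} holds for every shock front which satisfies \eqref{RT}.
\end{thm}

\begin{rem}
(i) If $p_c(s)=\log(s/(1-s))$, or more generally if $s(1-s)p_c'(s)$ is smooth and positive on $[0,1]$, we may take $I=[0,1]$ in Theorem \ref{T2}. The shock fronts with $s^0\in\{0,1\}$ are the smooth solutions of the Muskat problem without surface tension. Thus each of them is a vanishing capillarity limit for as long as it satisfies \eqref{RT}. For $s^\e(0)=s^a(0)$ we have $0\leq s^\e\leq1$, by Proposition \ref{P:app} and the maximum principle.

(ii) Condition \eqref{RT} is sharp in Theorem \ref{T2}, up to the case of equality. Indeed, a bounded strong limit of solutions of \eqref{sys} satisfies the entropy inequalities, which give $\Phi\geq0$. By \eqref{Philin} below this means $\sigma\geq0$.

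(iii) Curved shock fronts exist for all constitutive laws. If $\Gamma_M$ solves the Muskat problem with constant viscosities $\mu(s^\pm)$ and densities $\varrho(s^\pm)$, then $\Gamma(t)=\Gamma_M(t[f]/[s])+t[g]/[s]$ is a shock front between the constant states $s^\pm$. For the local theory of the Muskat problem under \eqref{RT} we refer to \cite{CCG,MP,NP}.
\end{rem}

For general mobilities we have a criterion which applies to strong shocks. The inequality in it does not involve $p_c$.

\begin{thm}\label{T3}
Assume \eqref{RT} and \eqref{E} at a point of the front, and put
\[
c_*:=\sigma/[f],\qquad\Psi(\theta):=\Pi(\theta)-\Pi(s^-)-c_*(f(\theta)-f(s^-)).
\]
Suppose that
\begin{equation}\label{crit}
\Psi^2<4c_*\mu\Phi\qquad\text{in }(s^-,s^+).
\end{equation}
Then there is $\delta>0$, depending only on $f,\mu,D,\Phi,\Pi$ on $[s^-,s^+]$, such that the profile is spectrally stable if $\max|U'|\leq\delta$.
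\end{thm}

\begin{rem}
Consider the quadratic laws $\lambda_1=s^2/\mu_1$, $\lambda_2=(1-s)^2/\mu_2$ with $e=0$ and $u_n=-1$. Then
\[
\frac\Psi\mu=\frac{2(\theta-s^-)(s^+-\theta)}{s^-+s^+-2s^-s^+}\leq\frac{2(\theta-s^-)(s^+-\theta)}{[s]}.
\]
Moreover, $\Phi/\mu$ is a cubic with leading coefficient $(\mu_1^{-1}+\mu_2^{-1})[f]/[s]$, and under \eqref{E} its third root exceeds $s^+$. Hence \eqref{crit} holds if $(\mu_1^{-1}+\mu_2^{-1})[\mu]\geq1$. An example which also satisfies \eqref{RT} and \eqref{E} is $\mu_1=\mu_2$, $s^-=0.1$, $s^+=0.6$.
\end{rem}

\section{The linearised problem and the limit $\e\to0$}

Let $\Sigma:=\Gamma(0)$ and parametrise $\Gamma(t)$ by $X(t,\cdot):\Sigma\to\Gamma(t)$ with $\p_tX=Vn$. In a tube $\{|\eta|<2\eta_0\}$ around the front we use the coordinates
\[
x=X(t,y)+\eta\,n(t,y),\qquad z:=\eta/\e.
\]
We fix $\omega\in C_c^\infty((-2,2),[0,1])$ with $\omega=1$ on $[-1,1]$. The next result is proved in the Appendix.

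\begin{prop}\label{P:app}
Assume \eqref{RT} and \eqref{E}. There is a smooth choice of profiles $S(t,y,z)$ such that, for all $N,\ell$ and small $\e$, there exist smooth functions $(s^a,u^a,p^a)$ with the following properties.
\begin{itemize}
\item[$(i)$] We have $\dv u^a=0$, and the other two equations of \eqref{sys} hold up to errors $O(\e^N)$ in $C([0,T],H^\ell(\Omega))$.
\item[$(ii)$] The pair $(s^a,u^a)$ satisfies \eqref{conv}. Outside $\{|\eta|<\eta_0\}$ all derivatives of $(s^a-s^0,u^a-u^0)$ are $O(\e)$.
\item[$(iii)$] In the tube, $A:=(s^a-S,\,u^a-u_nn-U(S))$ satisfies $A=O(\e+|\eta|)$ and $\p_\eta A=O(1)$. These bounds persist under any number of derivatives $\p_t,\nabla_y,\e\p_\eta$.
\end{itemize}
If $s^0$ takes only two values, then $s^a$ lies between them.
\end{prop}

In the rest of this section the hypotheses of Theorem \ref{T1} are in force. Unless stated otherwise, $D,\mu,\ba,\bb$ are evaluated at $(s^a,u^a)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_\nu$ for that of $H^\nu(\Sigma)$. Constants, including those implied by $\lesssim$, do not depend on $\e$. With
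\[
\cP r:=\p_tr+\dv(\ba r)-\e\Delta(Dr)
\]
the linearised problem is
\begin{equation}\label{lin}
\cP r+v\cdot\nabla f(s^a)=F,\quad\mu v+\nabla q+\bb r=0,\quad\dv v=0,\quad r(0)=0.
\end{equation}
The second and third equations determine $v\in L^2(\Omega)$ from $r$, and $\|v\|\lesssim\|r\|$.

\begin{prop}\label{P:lin}
For small $\e$ and $t\in[0,T]$, the solution of \eqref{lin} satisfies
\[
\e\|r(t)\|^2\leq C\int_0^t\|F\|_{H^1(\Omega)}^2\,dt'.
\]
\end{prop}

\subsection{A weighted energy}
Let $\psi(z):=1/\cosh(\alpha z)$. We choose $\alpha>0$ so small that $m$ and its derivatives, multiplied by any polynomial, are $O(\psi)$, and that
\[
L\psi\geq c\psi-Cm.
\]
The latter is possible because $\mp\Phi'(s^\pm)>0$. Functions of $(t,y,z)$ which decay exponentially in $z$ are regarded as functions on $\Omega$ after multiplication by $\omega(\eta/\eta_0)$. This factor is not displayed, since it produces only exponentially small errors.

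By Proposition \ref{P:app} and \eqref{trans},
\[
\cP1=O(1+\e^{-1}m),\qquad\cP m=O(\psi+\e),\qquad\cP\psi=\e^{-1}L\psi+O(1).
\]
Hence, for a sufficiently large constant $B$,
\begin{equation}\label{M}
M:=\e^{-1}m+1+B\psi\qquad\text{satisfies}\qquad\cP M\geq-CM.
\end{equation}
We put $G:=r/M$ and $h(t,y):=\int\chi(z)G\,dz$, where $\chi\in C_c^\infty(\R)$ has integral one. The function $h$ measures the displacement of the front. Let
\[
E:=\int_\Omega MG^2\,dx,\qquad\cD:=\e\int_\Omega M|\nabla G|^2\,dx,\qquad\cN^2:=E+\cD+|h|_{1/2}^2.
\]
Clearly $\e\|r\|^2+\|G\|^2+|h|_0^2\lesssim E$. To measure short tangential waves we set $(\tilde r,\tilde v):=\omega(\eta/\sqrt\e)(r,v)$ and
\[
\cR_j:=\e^j\Big(\int|(\tilde r,\tilde v)(\cdot,\eta)|_j^2\,d\eta\Big)^{1/2},\qquad j=1,2.
\]
On the support of $\chi$, the function $1/M$ and its $y$-derivatives are $O(\e)$. Therefore
\begin{equation}\label{hR}
\e^{j-1/2}|h|_j\lesssim\cR_j,\qquad j=1,2.
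\end{equation}

We now split off the translation mode:
\begin{equation}\label{split}
r=\e^{-1}hm+\rho,\qquad v=\e^{-1}hU(S)_z+w.
\end{equation}
Thus $\rho=\e^{-1}m(G-h)+(1+B\psi)G$. The weight $m$ is comparable to an exponential on each half-line, so it satisfies Poincar\'e's inequality uniformly on large intervals. This gives
\begin{equation}\label{poinc}
\e^{-2}\int_\Omega m(G-h)^2\,dx\lesssim\cD.
\end{equation}
By \eqref{trans} and Proposition \ref{P:app}$(iii)$,
\begin{equation}\label{weq}
\mu w+\nabla q=\e^{-1}h\Pi(S)_zn-\bb\rho+O(\psi)h,\qquad\dv w=-\e^{-1}\dv(hU(S)_z).
\end{equation}
Since $U(S)_z$ is tangential, the trace theorem on the surfaces $\{\eta=\text{const}\}$ shows that
\[
\Big|\e^{-1}\int hU(S)_z\cdot\nabla\zeta\,dx\Big|\lesssim|h|_{1/2}\|\nabla\zeta\|
\]
for all $\zeta$. The gradient part of $w$ in the Helmholtz decomposition is therefore $O(|h|_{1/2})$ in $L^2$. We test the first equation in \eqref{weq} with the solenoidal part of $w$, whose normal traces are bounded in $H^{-1/2}(\Sigma)$ by its $L^2$-norm. Together with \eqref{poinc} this yields
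\begin{equation}\label{rhow}
\|\rho\|+\|w\|\lesssim\cN.
\end{equation}

The following lemma is the step in the linear estimate which uses \eqref{RT}.

\begin{lemma}\label{L:long}
We have $E'+c\,\cN^2\leq C(E+\cR_1^2+\|F\|^2)$.
\end{lemma}

\begin{proof}
A direct calculation gives
\begin{equation}\label{gre}
2G\,\cP(MG)=\cP(MG^2)+G^2\cP M+2\e DM|\nabla G|^2.
\end{equation}
Integrating and using \eqref{M}, we find
\[
E'+c\,\cD+2\int Gv\cdot\nabla f(s^a)\,dx\leq CE+\|F\|^2.
\]
Let $\cR:=\cR_1+\sqrt E$. We write $\approx$ for equality up to terms $O(\cN\cR+\cN^{3/2}\cR^{1/2})$. By Young's inequality it suffices to show that, up to such terms, the last integral is at least $c|h|_{1/2}^2$.

\emph{Step 1: reduction to the translation mode.} We have $\nabla f(s^a)=\e^{-1}f(S)_zn+O(1)$. By \eqref{split} and \eqref{rhow}, $\int|G||v|\,dx\lesssim E+\sqrt E\,\cN$. Moreover $v\cdot n=w\cdot n$, and $\dv v=0$ gives
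\[
\e\|\p_\eta(\tilde v\cdot n)\|\lesssim\cR_1+\sqrt\e\|v\|\lesssim\cR.
\]
Hence
\[
\int m(v\cdot n)^2\,dx\lesssim\e\sup_\eta|\tilde v\cdot n|_0^2+\e\|v\|^2\lesssim\|w\|\cR+E\lesssim\cN\cR.
\]
By \eqref{poinc} we may thus replace $G$ by $h$:
\begin{equation}\label{step1}
\int Gv\cdot\nabla f(s^a)\,dx\approx\int w\cdot Y\,dx,\qquad Y:=\e^{-1}hf(S)_zn.
\end{equation}

\emph{Step 2: a transmission problem.} Let $W\in L^2(\Omega)$ and $\phi$ solve
\[
\mu(s^0)W+\nabla\phi=0\ \text{ in }\Omega\setminus\Gamma,\qquad\dv W=0\ \text{ in }\Omega,\qquad[\phi]=[f]h,
\]
with $\int_\Gamma\phi^-=0$. We use the standard calculus of Poisson and Dirichlet--Neumann operators on smooth domains \cite{Gr}. It gives
\[
\|W\|\lesssim|h|_{1/2},\qquad\sup_{\eta\neq0}|W(\cdot,\eta)|_0\lesssim|h|_1.
\]
It also shows that $h\mapsto W\cdot n|_\Gamma$ and $h\mapsto\phi^-$ are classical pseudodifferential operators of order $1$ and $0$. On the level of principal symbols $\mu^\pm W\cdot n=\pm|\xi|\phi^\pm$, where $\mu^\pm:=\mu(s^\pm)$. The two principal symbols are therefore
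\begin{equation}\label{symb}
\frac{[f]\,|\xi|}{\mu^++\mu^-}\qquad\text{and}\qquad-\frac{[f]\,\mu^-}{\mu^++\mu^-}.
\end{equation}
By \eqref{hR},
\begin{equation}\label{layer}
\|\psi^{1/2}(|W|+|h|+|\nabla_yh|)\|\lesssim\sqrt\e\,|h|_1\lesssim\cR.
\end{equation}
The function $\phi_*:=\phi+h(f(S)-f(s^\pm))$, $\pm\eta>0$, has no jump on $\Gamma$. Since $s^a-s^0=O(\e+\psi)$ for small $\alpha$, estimate \eqref{layer} shows that $\|Y-\mu W-\nabla\phi_*\|\lesssim\cR$. Using \eqref{weq} we arrive at
\begin{equation}\label{three}
\begin{aligned}
\int w\cdot Y\,dx\approx{}&\e^{-1}\int h\Pi(S)_z\,W\cdot n\,dx-\int\rho\,\bb\cdot W\,dx\\
&+\e^{-1}\int\phi_*\dv(hU(S)_z)\,dx.
\end{aligned}
\end{equation}

\emph{Step 3: the three terms in \eqref{three}.} The second term is $O(\sqrt{\cD}\,\cR+\sqrt E\,\cN)$ by \eqref{poinc} and \eqref{layer}. In the third we write, for both signs of $\eta$,
\[
\phi_*(\cdot,\eta)=\phi^-+h(f(S)-f(s^-))+\int_0^\eta\p_\eta\phi\,d\eta'.
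\]
The last integral is $O(|\eta|^{1/2}\|W\|)$ in $L^2(\Sigma)$ and contributes $O(\sqrt\e\,|h|_1\|W\|)$. By \eqref{symb}, the other two summands equal $c_0h+Z$, where $c_0$ is real and bounded with its $y$-derivatives, and $|Z|_1\lesssim|h|_0$. An integration by parts in $y$ shows that they contribute $O(|h|_0^2)$. Hence the third term is $\approx0$.

For the first term we test $\dv W=0$ on both sides of $\Gamma$ with $h(\Pi(S)-\Pi(s^\pm))$. This function has the jump $-\sigma h$, so \eqref{layer} gives
\[
\e^{-1}\int h\Pi(S)_z\,W\cdot n\,dx\approx\int_\Gamma\sigma h\,W\cdot n.
\]
By \eqref{RT}, \eqref{symb}, and G{\aa}rding's inequality, the right-hand side is at least $c|h|_{1/2}^2-C|h|_0^2$. In view of \eqref{step1} the proof is complete.
\end{proof}

\subsection{Short waves}
It remains to control $\cR_1$. Here we use the spectral stability of the profiles.

\begin{lemma}\label{L:short}
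For every $\delta>0$ there is $C_\delta$ such that, for small $\e$ and $t\in[0,T]$,
\[
\int_0^t\cR_1^2\,dt'\leq\delta\int_0^t\cN^2\,dt'+C_\delta\int_0^t(E+\|F\|_{H^1}^2)\,dt'.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the planar problem.} Fix a point of the front and consider, for $(y,z)\in\R^{d-1}\times\R$ and with the coefficients of \eqref{eig}, the system
\begin{equation}\label{frozen}
\begin{gathered}
\p_tr+Lr-D\Delta_yr+\ba_\tau\cdot\nabla_yr+f(S)_z\,v\cdot n=F_1,\\
\mu v+\nabla q+\bb r=F_2,\qquad\dv v=F_3,\qquad r(0)=0.
\end{gathered}
\end{equation}
We claim that for every $\delta_1>0$, uniformly in the point and in $t>0$,
\begin{equation}\label{model}
\begin{aligned}
\int_0^t\|\nabla_y(r,v)\|_{L^2}^2\leq{}&\delta_1\int_0^t\|(r,v)\|_{L^2}^2\\
&+C_{\delta_1}\int_0^t\big(\|F_1\|_{L^2}^2+\|(F_2,F_3)\|_{H^1}^2\big).
\end{aligned}
\end{equation}
We take the Fourier transform in $y$. For $|k|^2\leq\delta_1$ there is nothing to prove. For $|k|^2\geq\delta_1$ we have $\|v\|_{L^2}\leq C\|r\|_{L^2}+C_{\delta_1}\|(F_2,F_3)\|_{L^2}$. For large $|k|$ the claim then follows on testing the first equation with $\bar r$.

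For the remaining compact set of $k$ we eliminate $v$ and write the homogeneous system as $\p_tr=\mathcal A_kr$. The nonlocal part $r\mapsto f(S)_z\,v\cdot n$ of $\mathcal A_k$ is compact on $L^2(\R)$, because $f(S)_z$ decays and $\p_z(v\cdot n)=-\ii k\cdot v$. So $\mathcal A_k$ generates an analytic semigroup. Its essential spectrum is bounded by the symbols at $z=\pm\infty$ (see \cite[Appendix to Chapter 5]{He}) and lies in $\{\re\Lambda\leq-|k|^2\min D\}$. By spectral stability the semigroup decays exponentially. The decay is uniform on our compact parameter set, since $\|\exp(t_0\mathcal A_k)\|<1$ is an open condition. Duhamel's formula now gives \eqref{model}.

\emph{Step 2: freezing the coefficients.} Let $H^j_\e$ denote the Sobolev norm on $\Omega$ built with $\e\nabla$. In the variables $(t,x)/\e$ the coefficients of \eqref{lin} are bounded with all derivatives. Hence $\|(v,\nabla q)\|_{H^j_\e}\lesssim\|r\|_{H^j_\e}$, and the parabolic energy estimate in $H^2_\e$ yields, after interpolation,
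\begin{equation}\label{reg}
\int_0^t\|(r,v,\nabla q)\|_{H^3_\e}^2\lesssim\int_0^t\big(\|r\|^2+\e^2\|F\|_{H^1}^2\big).
\end{equation}
Choose a partition of unity $\sum\zeta^2=1$ on $[0,T]\times\Sigma$ at the scale $\sqrt\e$, with bounded overlap. On each support use coordinates $y$ which are orthonormal at its centre. In the variables $(t,y,\eta)/\e$, the functions
\[
\zeta\,\omega(\eta/\sqrt\e)\,(\e\p_{y_i}r,\ \e\p_{y_i}v,\ \p_{y_i}q)
\]
solve \eqref{frozen} with the coefficients of the centre. Apart from $F$, the sources come from three places:
\begin{itemize}
\item the differences between the true and the frozen coefficients, which are $O(\sqrt\e)$ with their rescaled derivatives by Proposition \ref{P:app}$(iii)$;
\item the rescaled derivatives of the cut-off, which are $O(\sqrt\e)$;
\item the commutators of $\e\p_{y_i}$ with the coefficients, which are $O(\e)$.
\end{itemize}
Only derivatives of $q$ occur in these terms. Summed over $i$ and $\zeta$, the squared source norms in \eqref{model} are therefore at most $C\e\|(r,v,\nabla q)\|_{H^3_\e}^2+C\|F\|_{H^1}^2$. Using \eqref{reg} and $\e\|r\|^2\lesssim E$, we obtain
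\begin{equation}\label{R2}
\int_0^t\cR_2^2\leq C\delta_1\int_0^t\cR_1^2+C_{\delta_1}\int_0^t(E+\|F\|_{H^1}^2).
\end{equation}

\emph{Step 3: interpolation.} We multiply \eqref{split} by $\omega(\eta/\sqrt\e)$. The terms containing $h$ contribute $O(\e^{j-1/2}|h|_j)$ to $\cR_j$. By \eqref{hR}, the contribution of $(\rho,w)$ to $\cR_2$ is then also $O(\cR_2)$. We interpolate $h$ between $H^{1/2}(\Sigma)$ and $H^2(\Sigma)$, and $(\rho,w)$ between $L^2(\Sigma)$ and $H^2(\Sigma)$. With \eqref{rhow} this gives
\[
\cR_1\lesssim\cN^{2/3}\cR_2^{1/3}+\cN^{1/2}\cR_2^{1/2}.
\]
Hence $\cR_1^2\leq\frac\delta2\cN^2+C_\delta\cR_2^2$. We insert \eqref{R2} and choose $\delta_1$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lin}]
Integrate the inequality of Lemma \ref{L:long} and apply Lemma \ref{L:short} with a small $\delta$. This gives $E(t)\lesssim\int_0^t(E+\|F\|_{H^1}^2)$. We conclude by Gronwall's inequality, as $\e\|r\|^2\lesssim E$.
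\end{proof}

We can now prove the convergence result.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $s^\e=s^a+r$ and $u^\e=u^a+v$. By the Lax--Milgram lemma and elliptic regularity, $v\in H^\ell$ is a smooth function of $r\in H^\ell$. Thus $r$ solves a quasilinear, uniformly parabolic equation with a nonlocal term of lower order. It has a unique local solution in $H^\ell$, which can be continued as long as
\[
\Theta(t):=\sup_{[0,t]}\|r\|_{H^\ell}\leq1.
\]
Below, $K$ depends only on $\ell$ and $d$ and may grow from line to line.

Each derivative of $(s^a,u^a)$ costs at most a factor $\e^{-1}$. Differentiating the equations gives $\|v\|_{H^\ell}\lesssim\e^{-K}(\|r\|_{H^\ell}+\e^N)$ and
\[
\frac d{dt}\|r\|_{H^\ell}^2+c\e\|r\|_{H^{\ell+1}}^2\lesssim\e^{-K}(\|r\|_{H^\ell}^2+\e^{2N}).
\]
Interpolating $H^\ell$ between $L^2$ and $H^{\ell+1}$, we infer that
\[
\Theta(t)\lesssim\e^{-K}\Big(\sup_{[0,t]}\|r\|+\e^N\Big).
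\]
The function $r-r(0)$ solves \eqref{lin} with a source which collects the errors of the approximate solution, the terms containing $r(0)$, and the quadratic terms, including those from Darcy's law. Since $\ell>d/2+3$, we have $\|F\|_{H^1}\lesssim\e^{-K}(\Theta^2+\e^N)$. Proposition \ref{P:lin} now gives
\[
\Theta\leq C\e^{-K}(\Theta^2+\e^N).
\]
If $N>2K$ and $\e$ is small, then $\Theta\leq2C\e^{N-K}$ on $[0,T]$ by continuity. After enlarging $K$ the same bound holds for $v$. Finally, \eqref{conv} follows from Proposition \ref{P:app}$(ii)$ and Sobolev's embedding.
\end{proof}

\section{Linear relative permeabilities}

In this section and the next, all coefficients are those of \eqref{eig} and all integrals are taken over $z\in\R$. We begin with a decay property which holds for arbitrary mobilities.

\begin{lemma}\label{L:decay}
Let $(r,v,q)\in H^2\times L^2\times H^1$ solve \eqref{eig} with $k\neq0$ and $\re\Lambda\geq0$. Then $G:=r/m$ satisfies $\int m|\nabla_kG|^2<\infty$.
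\end{lemma}

\begin{proof}
For $\delta>0$ we test the first equation with $\bar G_\delta$, where $G_\delta:=r/(m+\delta)$. As in \eqref{gre},
\[
\int D(m+\delta)|\nabla_kG_\delta|^2\leq-\frac12\int|G_\delta|^2L(m+\delta)+C\int m|v||G_\delta|.
\]
We have $L(m+\delta)=O(\delta m)$, $\delta m|G_\delta|^2\leq|r|^2$, and $m|G_\delta|\leq|r|$. The right-hand side is therefore bounded as $\delta\to0$, and Fatou's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $J_1:=J$ and $J_2:=u_n-V-J$. These are the fluxes of the two phases through the front. The function
\[
\Phi/\mu=\lambda_1u_n-\lambda_1\lambda_2(\varrho_1-\varrho_2)e\cdot n-(\lambda_1+\lambda_2)(V\theta+J)
\]
is a polynomial of degree at most two which vanishes at $s^\pm$. Comparing leading coefficients, we see that it equals $\gamma(\theta-s^-)(s^+-\theta)/(\mu_1\mu_2)$, where
\[
\gamma:=-(\mu_1-\mu_2)V-(\varrho_1-\varrho_2)e\cdot n.
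\]
Evaluation at $\theta=0$ and $\theta=1$ gives
\begin{equation}\label{flux}
\mu_1J_1=\gamma s^-s^+,\qquad\mu_2J_2=-\gamma(1-s^-)(1-s^+).
\end{equation}
Since $\mu=\mu_1f+\mu_2(1-f)$, we have $\sigma=[f]\big(\gamma-(\mu_1-\mu_2)(J_1+J_2)\big)$. By \eqref{flux} the second factor is $\gamma\mu_1\mu_2/(\mu^+\mu^-)$, while $[f]=[s]\mu^+\mu^-/(\mu_1\mu_2)$. Thus $\sigma=\gamma[s]$ and
\begin{equation}\label{Philin}
\Phi(\theta)=\frac{\sigma\,\mu(\theta)}{\mu_1\mu_2[s]}(\theta-s^-)(s^+-\theta).
\end{equation}
This proves that \eqref{RT} and \eqref{E} are equivalent.

Assume now \eqref{RT}, and put $S_1:=S$ and $S_2:=1-S$. Then \eqref{flux} yields
\begin{equation}\label{sign}
J_i\,\p_zS_i\geq0,\qquad i=1,2.
\end{equation}
In the travelling wave, the velocity $c_i:=u_i/S_i-Vn$ of phase $i$ relative to the front has a constant tangential part and the normal part $J_i/S_i$. By Darcy's law, \eqref{sign} says precisely that $p_1$ and $p_2$ are convex in $z$.

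Let $(r,v,q)$ solve \eqref{eig} with $k\neq0$ and $\re\Lambda\geq0$. As $0<S<1$, we may return to the form \eqref{phases}. The perturbations of the saturations and of the phase pressures are
\[
r_1=r,\qquad r_2=-r,\qquad q_i=q+\mu_iDr_i/S_i,
\]
and they satisfy
\begin{equation}\label{eigphase}
\Lambda r_i+\nabla_k\cdot(r_ic_i)=\mu_i^{-1}\nabla_k\cdot(S_i\nabla_kq_i),\qquad q_1-q_2=p_c'(S)r.
\end{equation}
Since $m\lesssim S_i$ and $|m_z|\lesssim m$, Lemma \ref{L:decay} shows that $r_i\in L^2(dz/S_i)$ and $q_i\in H^1(S_i\,dz)$. By the Lax--Milgram lemma there is $\phi_i\in H^1(S_i\,dz)$ with
\[
-\nabla_k\cdot(S_i\nabla_k\phi_i)=r_i.
\]

We test \eqref{eigphase} with $\mu_i\bar\phi_i$ and take real parts. The tangential part of $c_i$ does not contribute, because $\int r_i\bar\phi_i=\int S_i|\nabla_k\phi_i|^2$ is real. The normal part vanishes if $J_i=0$. Otherwise $\inf S_i>0$ by \eqref{flux}, so that $\phi_i\in H^2(\R)$ and
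\begin{align*}
-\re\int r_i\frac{J_i}{S_i}\p_z\bar\phi_i
&=\int\frac{J_i\p_zS_i}{S_i}|\p_z\phi_i|^2+\frac{J_i}2\int\p_z\big(|\p_z\phi_i|^2-|k|^2|\phi_i|^2\big)\\
&=\int\frac{J_i\p_zS_i}{S_i}|\p_z\phi_i|^2.
\end{align*}
The right-hand side of \eqref{eigphase} gives $-\re\int q_i\bar r_i$. Summing over $i$ we obtain
\[
\sum_{i=1}^2\mu_i\int\Big(\re\Lambda\,S_i|\nabla_k\phi_i|^2+\frac{J_i\p_zS_i}{S_i}|\p_z\phi_i|^2\Big)+\int p_c'(S)|r|^2=0.
\]
By \eqref{sign} all terms are nonnegative. Hence $r=0$, and then $v=0$ and $q=0$.
\end{proof}

\section{General mobilities}

For general mobilities we work with the weight $1/m$ of Section 3, and we need the following uniform bound.

\begin{lemma}\label{L:pot}
Let $k\neq0$ and $Y\in L^1\cap L^2$, and let $(W,\phi)\in L^2\times H^1$ solve
\[
\mu W+\nabla_k\phi=Yn,\qquad\nabla_k\cdot W=0.
\]
Then $\|\phi\|_{L^\infty}\leq C\|Y\|_{L^1}$ with $C$ independent of $k$. If $Y$ is real, so is $\phi$.
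\end{lemma}

\begin{proof}
From $\p_z(W\cdot n)=-\ii k\cdot W$ we get $\|W\cdot n\|_{L^\infty}^2\leq2|k|\|W\|_{L^2}^2$. Since $\int\mu|W|^2=\int Y\bar W\cdot n$, it follows that $\|W\|_{L^2}^2\lesssim|k|\|Y\|_{L^1}^2$. The relations $\phi_z=Y-\mu W\cdot n$ and $\ii k\phi=-\mu W_\tau$ give
\[
\|\phi\|_{L^\infty}^2\leq2\|\phi\|_{L^\infty}\|Y\|_{L^1}+C|k|^{-1}\|W\|_{L^2}^2,
\]
which proves the estimate. The equation $((\phi_z-Y)/\mu)_z=|k|^2\phi/\mu$ has real coefficients, and the last assertion follows by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(r,v,q)$ solve \eqref{eig} with $k\neq0$ and $\re\Lambda\geq0$. We write $r=mG$ and $v=GU(S)_z+w$. By \eqref{trans}, $Lr=-(\Phi(S)G_z)_z$ and
\[
\mu w+\nabla_kq=\Pi(S)_zGn,\qquad\nabla_k\cdot w=-\ii k\cdot U(S)_zG.
\]
Let $(W,\phi)$ be as in Lemma \ref{L:pot} with $Y=f(S)_zG$. Then
\begin{align*}
\int\bar Y\,v\cdot n&=\int w\cdot\overline{(\mu W+\nabla_k\phi)}=\int\Pi(S)_zG\,\bar W\cdot n+\mathcal I,\\
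\mathcal I&:=\int\ii k\cdot U(S)_z\,G\bar\phi.
\end{align*}
Since $\Pi(S)_z=c_*f(S)_z+\Psi(S)_z$ and $\Psi(s^\pm)=0$, an integration by parts gives
\[
\int\Pi(S)_zG\,\bar W\cdot n=c_*\int\mu|W|^2-\int\Psi(S)\nabla_kG\cdot\bar W.
\]
By Lemma \ref{L:decay} we may test the first equation of \eqref{eig} with $\bar G$. We get
\[
\int\Big(\Phi(S)|\nabla_kG|^2-|\Psi(S)||\nabla_kG||W|+c_*\mu|W|^2\Big)\leq|\re\mathcal I|.
\]
At $s^\pm$ the function $\Psi^2$ vanishes to second order and $\Phi$ only to first order. So \eqref{crit} implies $\sup\Psi^2/(4c_*\mu\Phi)<1$, and the left-hand side is at least $c\int m|\nabla_kG|^2$.

To estimate $\mathcal I$, write $G=G_0+G_1$, where $G_0$ is the mean of $G$ with respect to $m\,dz$. Correspondingly $\phi=G_0\phi_0+\phi_1$, where $\phi_0$ is real. The part of $\mathcal I$ which is quadratic in $G_0$ is thus purely imaginary. For the other parts, Lemma \ref{L:pot} and Poincar\'e's inequality give
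\[
|\re\mathcal I|\leq C\max|U'|\,|k|\,\|G\|_{L^2(m)}\|G_1\|_{L^2(m)}\leq C\max|U'|\int m|\nabla_kG|^2.
\]
The constants do not depend on $U$. Hence $G=0$ if $\max|U'|$ is small.
\end{proof}

\section{Appendix}

It remains to prove Proposition \ref{P:app}. We denote by $H:=\dv n$ the mean curvature of the surfaces $\{\eta=\text{const}\}$, and by $\nabla_\eta$ and $\dv_\eta$ their gradient and divergence.

\subsection{The linearised shock problem}
With $\mu,\ba,\bb$ evaluated at $(s^0,u^0)$, we consider the problem
\begin{equation}\label{outer}
\p_ts+\dv(\ba s)+u\cdot\nabla f(s^0)=F_1,\quad\mu u+\nabla p+\bb s=F_2,\quad\dv u=0
\end{equation}
in $\Omega\setminus\Gamma(t)$, together with the conditions
\begin{equation}\label{jumps}
\begin{aligned}
{}[p]&=\gamma_1-\sigma h,\\
[u\cdot n]&=\gamma_2+\dv_\Gamma(h[U]),\\
[\Phi'(s^0)s+f(s^0)u\cdot n]&=\gamma_3+(\p_t+HV)(h[s^0])+\dv_\Gamma(h[fU+g_\tau]).
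\end{aligned}
\end{equation}

\begin{lemma}\label{L:outer}
Assume \eqref{RT} and \eqref{E}. Let $F_1,F_2$ be piecewise smooth with compact support, and let $\gamma_1,\gamma_2,\gamma_3$ be smooth with $\int_\Gamma\gamma_2=0$. Then \eqref{outer}, \eqref{jumps} has a piecewise smooth solution on $[0,T]$ with $s(0)=0$ and $h(0)=0$. Moreover, $s$ has compact support and $u\in H^\ell(\Omega\setminus\Gamma)$ for all $\ell$.
\end{lemma}

\begin{proof}
Given $s$ and $h$, the last two equations of \eqref{outer} and the first two of \eqref{jumps} form an elliptic transmission problem. It is solvable with $u\in L^2$ because $\int_\Gamma\gamma_2=0$. Up to the contribution of the data,
\[
\|u\|_{H^\ell(\Omega\setminus\Gamma)}\lesssim\|s\|_{H^\ell(\Omega\setminus\Gamma)}+|h|_{\ell+1/2}.
\]
As for the Muskat problem in \cite{EMM}, we insert the solution into the remaining jump condition. This gives an evolution equation
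\[
\p_th+\mathcal A(t)h=\mathcal B(t)s+\text{data}.
\]
Here $\mathcal B:H^\ell(\Omega\setminus\Gamma)\to H^{\ell-1/2}(\Sigma)$ is bounded for $\ell\geq1$, and $\mathcal A$ is a classical pseudodifferential operator of order one. The principal symbol of $\mathcal A$ is found from
\[
\mu^+u^+\cdot n+\mu^-u^-\cdot n=-\sigma|\xi|h,\qquad[u\cdot n]=\ii\xi\cdot[U]h.
\]
Its real part is
\[
\frac{[f]}{[s^0]}\,\frac{\sigma|\xi|}{\mu^++\mu^-}>0.
\]
By G{\aa}rding's inequality the equation is solvable, and the norm of $h$ in $L^\infty_tH^\ell\cap L^2_tH^{\ell+1/2}$ is bounded by the data and the norm of $s$ in $L^2_tH^\ell$.

By \eqref{E}, the characteristics of the transport equation run into $\Gamma$ from both sides. This equation thus needs no boundary condition, and the norm of its solution in $L^\infty_tH^\ell$ is bounded by the data and the norm of $u$ in $L^1_tH^\ell$. The resulting map $s\mapsto(h,u)\mapsto s$ is of Volterra type, so its iterates converge on $[0,T]$ for every $\ell$. Regularity in time follows from the equations. The support of $s$ is compact because $\ba$ is bounded.
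\end{proof}

\subsection{The expansion}
We look for an outer series $\sum\e^j(s^j,u^j,p^j)$ and for inner series
\[
\mathsf S=\sum\e^jS^j,\qquad\mathsf P=\sum\e^jP^j,\qquad\mathsf N=\sum\e^jN^j
\]
in the variables $(t,y,z)$. They represent the saturation, the pressure, and the normal velocity. The tangential velocity and the normal flux are
\begin{align}
\mathsf T&:=-\mu(\mathsf S)^{-1}(\nabla_\eta\mathsf P+\varrho(\mathsf S)e_\tau),\notag\\
\mathsf Q&:=f(\mathsf S)\mathsf N+g(\mathsf S)\cdot n-V\mathsf S-\beta(\mathsf S)_z=\sum\e^jQ^j.\label{Q}
\end{align}
With $\eta=\e z$ in all geometric coefficients, \eqref{sys} becomes
\begin{equation}\label{inner}
\begin{aligned}
\mathsf P_z={}&-\e\big(\mu(\mathsf S)\mathsf N+\varrho(\mathsf S)e\cdot n\big),\\
\mathsf N_z={}&-\e\big(H\mathsf N+\dv_\eta\mathsf T\big),\\
\mathsf Q_z={}&-\e\big(\p_t\mathsf S-\eta\,\p_tn\cdot\nabla_\eta\mathsf S+H(\mathsf Q+V\mathsf S)\big)\\
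&-\e\dv_\eta\big(f(\mathsf S)\mathsf T+g_\tau(\mathsf S)-\e\nabla_\eta\beta(\mathsf S)\big).
\end{aligned}
\end{equation}

Let $\cC$ be the class of smooth functions $F(t,y,z)$ for which there are polynomials $F_\pm$ in $z$, with smooth coefficients, such that every derivative of $F-F_\pm$ is bounded for $\pm z\geq0$ by a polynomial times $m$. This class is an algebra, it is stable under differentiation and under $\int_0^z$, and it contains all smooth functions of $S$.

If $F\in\cC$, then every solution $R$ of
\begin{equation}\label{ode}
(D(S)R)_z-\Phi'(S)R=F
\end{equation}
which is smooth in $(t,y)$ belongs to $\cC$. Indeed, as $\Phi'(s^\pm)\neq0$, the limiting equations at $\pm\infty$ have unique polynomial solutions $R_\pm$. The left-hand side of \eqref{ode} equals $Dm(R/m)_z$, and an integration bounds $R-R_\pm$. Derivatives are treated in the same way.

We say that the series \emph{match at order $j$} if $S^j\in\cC$ and
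\[
S^j_\pm=\sum_{i=0}^j\frac{z^i}{i!}\,\p_\eta^is^{j-i}\Big|_{\eta=\pm0},
\]
and likewise for $P^j$ and $N^j$. At order zero we take $S^0=S$, $P^0=p^0|_\Gamma$, and $N^0=u_n$, so that $Q^0=J$.

Assume that the series solve the equations and match up to order $j$. Then \eqref{inner} determines $P^{j+1},N^{j+1},Q^{j+1}\in\cC$ up to functions of $(t,y)$. Their $z$-derivatives already have the right asymptotic polynomials, because the Taylor expansion of the outer series solves the same equations. To match them it suffices that each of the three gaps $F_+(0)-F_-(0)$ equals the jump of the corresponding outer coefficient. These jumps are
\[
[p^{j+1}],\qquad[u^{j+1}\cdot n],\qquad[\Phi'(s^0)s^{j+1}+f(s^0)u^{j+1}\cdot n]+\text{known terms}.
\]
The gap of $N^{j+1}$ has mean zero. Indeed, by the second equation of \eqref{inner}, the integral of $\mathsf N$ over $\{\eta=\e z\}$ is independent of $z$ up to order $j+1$. Passing to the asymptotic polynomials and putting $z=0$, we get $\int_\Gamma N^{j+1}_+(0)=\int_\Gamma N^{j+1}_-(0)$.

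We are still free to translate the layer. Given $h(t,y)$, we replace $S^j$ by $S^j-hm$ if $j\geq1$, and $S^0(z)$ by $S^0(z-h)$ if $j=0$. This changes neither $Q^j$ nor the equations and the matching up to order $j$. For any smooth function $\Xi$ of the saturation, the change in the $j$-th coefficient of $\Xi(\mathsf S)$ has the integral $-h[\Xi]$ over $\R$. By \eqref{inner}, the three gaps therefore change exactly by the terms containing $h$ in \eqref{jumps}.

Thus $(s^{j+1},u^{j+1},p^{j+1},h)$ has to solve a problem of the form \eqref{outer}, \eqref{jumps} with $\int_\Gamma\gamma_2=0$. Its sources have compact support, since each of their terms involves some $s^i$ with $1\leq i\leq j$ or a derivative of $s^0$. Lemma \ref{L:outer} provides a solution, and we choose the constants of integration so that $P^{j+1},N^{j+1},Q^{j+1}$ match. Finally, \eqref{Q} is an equation of the form \eqref{ode} for $S^{j+1}$. We take the solution which vanishes at $z=0$. It matches because the polynomials $R_\pm$ are unique. This completes the induction.

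\subsection{Proof of Proposition \ref{P:app}}
We truncate all series after the order $j_*$ and glue the inner and outer values of $(s,u,p)$ with the cut-off $\omega(z/\log^2\e)$. On its support, polynomials in $z$ are bounded by powers of $|\log\e|$. Where it differs from $1$, the function $m$ is smaller than every power of $\e$. By Taylor's formula and the matching, all equations of \eqref{sys} hold up to errors $O(\e^{j_*-\ell-2})$ in $H^\ell$, for every $\ell$, and the same is true for their time derivatives.

The divergence of the glued velocity has compact support and mean zero, since $\int_\Gamma[u^j\cdot n]=0$ for all $j$. We remove it by subtracting $\nabla\Delta^{-1}$ of it, which is equally small. For large $j_*$ we obtain $(i)$.

The inner coefficients of order one are asymptotically affine in $z$, and the terms of higher order are $O(\e^2|\log\e|^C)$ on the support of the cut-off. This gives $(ii)$ and $(iii)$, with $S$ the translated profile $S^0$.

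If $s^0$ takes only two values, then $s^j=0$ for all $j\geq1$. Hence $S^j_\pm=0$, and $\e^jS^j=o(m)$ on the support of the cut-off. As $m$ is comparable to the distance of $S$ from $\{s^-,s^+\}$, we conclude that $s^-\leq s^a\leq s^+$. \qed

\end{document}
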